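# On Purely Multilinear $q$-Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $\mathbb F_{q^m}$-linear rank-metric code defines a $q$-matroid, and so does every $\mathbb F_q$-linear code of $n\times m$ matrices whose shortened subcodes all have dimension divisible by $m$. Alfarano and Degen asked whether the second kind of code can define a $q$-matroid that the first kind cannot, and whether the non-Pappus $q$-matroid is an example. This paper answers both questions positively for *every* prime power $q$. The non-Pappus $q$-matroid is shown to be $m$-multilinear for all even $m\ge46$ and all $m\ge114$. A $q$-matroid of rank two on $\mathbb F_q^6$ is also constructed which is $m$-multilinear exactly when $m$ is even and at least $6$. Neither is representable over any field. In the opposite direction, every $m$-multilinear $q$-matroid with $m\le3$ is shown to be representable over $\mathbb F_{q^m}$.

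**Index Terms.** $q$-matroids, rank-metric codes, multilinear representations, quaternion algebras, direct sum.

## I. Introduction

A $q$-matroid [1] assigns a rank to every subspace of $\mathbb F_q^n$, in the way that a matroid assigns a rank to every subset of a finite set. The basic examples come from $\mathbb F_{q^m}$-linear rank-metric codes, and are called $\mathbb F_{q^m}$-*representable*.

A larger supply of rank functions comes from codes of $n\times m$ matrices that are only $\mathbb F_q$-linear [2]–[4]. These functions take fractional values in general. When all values are integers, the result is again a $q$-matroid, which is called $m$-*multilinear* [5]. Both kinds of code use an alphabet of size $q^m$, and the first kind is a special case of the second.

For ordinary matroids, multilinear representations are known to be more powerful than linear ones. The non-Pappus matroid is representable over no field, but it is representable over a skew field [6] and has a multilinear representation [7], [8]. The corresponding problem for $q$-matroids has an extra difficulty, since *every* $\mathbb F_q$-linear combination of the representing matrices must have the right rank.

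Alfarano and Degen [5] call an $m$-multilinear $q$-matroid *purely $m$-multilinear* if it is not $\mathbb F_{q^m}$-representable. They showed that uniform $q$-matroids, $q$-matroids of rank one, and $q$-matroids on $\mathbb F_2^3$ never have this property. They also excluded small values of $m$ for several other classes. Their paper ends with open questions, of which the first two are:

- Is there a purely $m$-multilinear $q$-matroid for some $m>1$?
- Is the non-Pappus $q$-matroid purely $m$-multilinear for some $m\ge9$?

The first part of this paper settles both questions. We give a method that converts a multilinear representation of a sparse paving matroid into one of its $q$-analogue, and apply it to the non-Pappus matroid. We then construct a smaller example from a quaternion algebra. It has the least possible rank, and we determine all dimensions $m$ in which it is multilinear. Together, these results show that

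- for every $q$, purely $m$-multilinear $q$-matroids exist for every even $m\ge6$ and for every $m\ge114$.

The second part asks how small $m$ can be. Here we prove a result that covers all ranks and all ground spaces:

- for every $q$ and every $m\le3$, no purely $m$-multilinear $q$-matroid exists.

Section II fixes the model and notation. Section III contains the constructions, and Section IV treats $m\le3$. Section V summarizes the results and lists the cases left open. Two technical proofs are given in the Appendix.

## II. Preliminaries

### A. Mathematical Model for Multilinear Representations

A *$q$-matroid* on $E=\mathbb F_q^n$ is an integer-valued function $\rho$ on the subspaces of $E$ that is monotone, submodular, and satisfies $0\le\rho(U)\le\dim U$. Its *rank* is $\rho(E)$.

Let $F\supseteq\mathbb F_q$ be a field, and let $V,W$ be $F$-vector spaces with $\dim_FV=m$. For an $\mathbb F_q$-linear map $A:E\to\operatorname{Hom}_F(V,W)$ and a subspace $U\le E$, write
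$$A[U]=\sum_{u\in U}\operatorname{im}A(u).$$
We call $A$ a *representation of $\rho$ of dimension $m$ over $F$* if
$$\dim_FA[U]=m\,\rho(U)\qquad\text{for all }U\le E.\tag{1}$$
Any integer-valued function that satisfies (1) is automatically a $q$-matroid.

The $q$-matroid $\rho$ is *$F$-representable* if it has a representation of dimension $1$ over $F$. It is *$m$-multilinear* if it has a representation of dimension $m$ over $\mathbb F_q$.

This agrees with the definition by matrix codes. A code $\mathcal C\le\mathbb F_q^{n\times m}$ has the rank function
$$\rho_{\mathcal C}(U)=\frac{\dim\mathcal C-\dim\mathcal C(U^\perp)}{m},$$
where $\mathcal C(U^\perp)$ consists of the codewords with column space in $U^\perp$. Let $A(u)$ send $v\in\mathbb F_q^m$ to the functional $X\mapsto u^{\mathsf T}Xv$ on $\mathcal C$. The annihilator of $A[U]$ is then $\mathcal C(U^\perp)$, so $\dim A[U]=m\rho_{\mathcal C}(U)$. Conversely, a representation $A$ over $\mathbb F_q$ gives the code of all matrices $(\lambda(A(e_i)v_j))_{i,j}$ with $\lambda\in W^*$. Here $(e_i)$ is the standard basis of $E$ and $(v_j)$ is a basis of $V$.

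We use two standard operations. The same two were used in [9] to combine scalar network codes over different extension fields into one vector code.

**Proposition 1.**

1. If $\rho$ has a representation of dimension $s$ over $\mathbb F_{q^d}$, then it is $sd$-multilinear.
2. If $\rho$ is both $m_1$-multilinear and $m_2$-multilinear, then it is $(m_1+m_2)$-multilinear.

*Proof.* For the first claim, regard all spaces as $\mathbb F_q$-spaces, which multiplies their dimensions by $d$. For the second, take $A(u)=A_1(u)\oplus A_2(u)$, so that $A[U]=A_1[U]\oplus A_2[U]$. ∎

### B. A Special Class of $q$-Matroids

Let $0<k<n$. Let $\mathcal H$ be a family of $k$-subsets of $\{1,\dots,n\}$, any two of which share at most $k-2$ elements. The $k$-subsets outside $\mathcal H$ are the bases of a *sparse paving matroid* $N$.

Write $E_I=\langle e_i:i\in I\rangle$. The $q$-analogue $N_q$ of $N$, an instance of the paving construction in [4], is given by
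$$\rho(U)=\begin{cases}k-1,&U=E_I\text{ for some }I\in\mathcal H,\\ \min\{\dim U,k\},&\text{otherwise.}\end{cases}$$

A *block representation of $N$ of size $s$* over a field $L$ is a list of $ks\times s$ matrices $A_1,\dots,A_n$ over $L$ with two properties. The juxtaposition $[A_i]_{i\in I}$ is invertible for every basis $I$, and it has rank at most $(k-1)s$ for every $I\in\mathcal H$.

The *non-Pappus matroid* has rank $3$ and nine elements $P_i,Q_i,R_i$, $1\le i\le3$. Its family $\mathcal H$ consists of the eight triples
$$\{P_1,P_2,P_3\},\qquad\{Q_1,Q_2,Q_3\},\qquad\{P_i,Q_j,R_l\}\ \text{ with }\{i,j,l\}=\{1,2,3\}.$$
By Pappus's theorem it is not representable over any field [10]. Its $q$-analogue on $\mathbb F_q^9$ is the *non-Pappus $q$-matroid*.

## III. $q$-Matroids with Multilinear but No Linear Representations

### A. A General Construction Method

A block representation of $N$ controls the ranks of coordinate subspaces only. We show that multiplying the blocks by suitable scalars gives every other subspace the right rank as well. Let $\binom nk_q$ denote the number of $k$-dimensional subspaces of $\mathbb F_q^n$.

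**Theorem 2.** Let $N$ be a sparse paving matroid of rank $k$ on $n$ elements with a block representation of size $s$ over $L=\mathbb F_{q^d}$. If
$$q^d>ks\binom nk_q,$$
then $N_q$ is $sd$-multilinear. Moreover, if $N_q$ is representable over a field $F$, then so is $N$.

*Proof.* For $t=(t_1,\dots,t_n)$ and $u\in E$, put
$$A_t(u)=\sum_{i=1}^nu_it_iA_i .$$
Call a $k$-dimensional subspace *regular* if it is not $E_I$ for any $I\in\mathcal H$. For a regular subspace $U$, take a $k\times n$ generator matrix $G$ with rows $u^1,\dots,u^k$, and define
$$D_U(t)=\det\,[A_t(u^1)\ \cdots\ A_t(u^k)].$$
This polynomial has degree at most $ks$.

We first find a basis $I$ of $N$ for which the submatrix $G_I$ is invertible. Put $G$ in systematic form on some $k$-set $J$.

- If all entries outside $J$ vanish, then $U=E_J$, and $J$ is a basis by regularity.
- Otherwise $G_{J'}$ is also invertible for some $J'$ with $|J\cap J'|=k-1$. At most one of $J,J'$ belongs to $\mathcal H$.

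Set $t_i=1$ for $i\in I$ and $t_i=0$ otherwise. The matrix defining $D_U$ becomes $[A_i]_{i\in I}\,(G_I^{\mathsf T}\otimes I_s)$, which is invertible. Hence $D_U\ne0$.

The product of all the $D_U$ is a nonzero polynomial of degree less than $|L|$. It therefore has a non-root $t\in L^n$. Let $A=A_t$ for this $t$. Then $\dim_LA[U']=s\dim U'$ whenever $U'$ is contained in a regular subspace.

Two distinct non-regular $k$-subspaces meet in dimension at most $k-2$. Consequently, every subspace of dimension less than $k$ lies in a regular subspace, and every subspace of dimension greater than $k$ contains one. This proves (1), with $m=s$ and $F=L$, except for the subspaces $E_I$ with $I\in\mathcal H$.

For such a subspace, $\dim_LA[E_I]\le(k-1)s$ by hypothesis. Equality holds because $E_I$ contains a subspace of dimension $k-1$. Proposition 1 now shows that $N_q$ is $sd$-multilinear.

Finally, restricting an $F$-representation of $N_q$ to $e_1,\dots,e_n$ gives an $F$-representation of $N$. ∎

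### B. The Non-Pappus $q$-Matroid

To apply Theorem 2 we need block representations of two coprime sizes in every characteristic. They come from the classical skew-field coordinates for the non-Pappus configuration [6], evaluated at matrices.

**Lemma 3.** For $s\in\{2,3\}$, the non-Pappus matroid has a block representation of size $s$ over every field with more than $4116$ elements.

The proof is given in Appendix A.

**Theorem 4.** For every $q$, the non-Pappus $q$-matroid is not representable over any field, and it is $m$-multilinear for every even $m\ge46$ and every $m\ge114$.

*Proof.* The first claim follows from Theorem 2 and Pappus's theorem. For $s\le3$ we have
$$3s\binom93_q\le\frac{9\,q^{18}}{(1-q^{-1})(1-q^{-2})(1-q^{-3})}\le\frac{9\cdot64}{21}\,q^{18}<q^{23}.$$
By Lemma 3 and Theorem 2, the $q$-matroid is $2d$-multilinear and $3d$-multilinear for every $d\ge23$. This covers all even $m\ge46$, as well as $m=69$. An odd $m\ge115$ is the sum of $69$ and an even number at least $46$, so Proposition 1 applies. ∎

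### C. An Explicit Construction of Rank Two

The next example rests on a different obstruction. A quadratic polynomial has at most two roots in a field, but it can have many roots in a quaternion algebra.

Let $K=\mathbb F_{q^2}=\mathbb F_q(\omega)$, and let $f(X)=X^2-\alpha X+\beta$ be the minimal polynomial of $\omega$. Write $\bar x=x^q$ for $x\in K$, and extend this conjugation coefficientwise to $K[t]$. Put
$$\delta=\omega-\bar\omega,\qquad\gamma=-\delta^2t(1+t).$$
Since $\delta\ne0$ and $\bar\delta=-\delta$, the polynomial $\gamma$ is a nonzero element of $\mathbb F_q[t]$.

Define the ring $\Lambda=K[t]\oplus K[t]\theta$ by the relations $\theta x=\bar x\theta$ and $\theta^2=\gamma$. It embeds in the $2\times2$ matrices over $K[t]$ by
$$x+y\theta\ \longmapsto\ \begin{pmatrix}x&-\delta^2(1+t)\,y\\ t\,\bar y&\bar x\end{pmatrix}.\tag{2}$$
For $s=x+y\theta$, the adjugate of this matrix corresponds to $s^*=\bar x-y\theta$. Its determinant is
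$$\nu(s)=ss^*=s^*s=x\bar x-\gamma\,y\bar y\in\mathbb F_q[t].$$
At $t=0$, a nonzero $x\bar x$ vanishes to even order, while a nonzero $\gamma y\bar y$ vanishes to odd order. Thus $\nu(s)=0$ only for $s=0$, and $\mathcal D=\Lambda\otimes_{\mathbb F_q[t]}\mathbb F_q(t)$ is a division algebra.

Set
$$T_1=\omega,\qquad T_2=\omega+\delta t+\theta,\qquad S=\langle1,T_1,T_2\rangle_{\mathbb F_q}.$$
The space $S$ has dimension $3$ and contains $K$. Under (2),
$$T_2\longmapsto\begin{pmatrix}\omega&-\delta^2\\0&\bar\omega\end{pmatrix}+t\begin{pmatrix}\delta&-\delta^2\\1&-\delta\end{pmatrix}.\tag{3}$$
This matrix has trace $\alpha$ and determinant $\beta$. Hence $f(T_1)=f(T_2)=0$.

Let $\mathcal M_q$ be the rank function on $E=S\oplus S\cong\mathbb F_q^6$ for which $\rho(U)$ is the dimension of the right $\mathcal D$-span of $U$ in $\mathcal D^2$. Every nonzero vector has rank $1$. Two nonzero vectors span a subspace of rank $1$ exactly when they are right-proportional.

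**Proposition 5.** $\mathcal M_q$ is a $2d$-multilinear $q$-matroid for every $d\ge3$.

*Proof.* We first construct a $\Lambda$-module of dimension $2d$ over $\mathbb F_q$. Write $L=\mathbb F_{q^d}=\mathbb F_q(\tau)$, and let $V=K\otimes_{\mathbb F_q}L$, with conjugation acting on the first factor. The algebra $V$ is either a quadratic extension of $L$, or $L\times L$ with conjugation swapping the factors. In both cases there is $\eta\in V$ with $\eta\bar\eta=\gamma(\tau)$.

Let $K[t]$ act on $V$ by multiplication, with $t$ acting as $\tau$, and let $\theta v=\eta\bar v$. The defining relations of $\Lambda$ hold, so $V$ is a $\Lambda$-module. Since $d\ge3$, every nonzero polynomial of degree at most $2$ in $\mathbb F_q[t]$ acts invertibly on $V$.

The coefficient of $t$ in (3) has rank one. Hence $\deg\nu(s)\le1$ for all $s\in S$, and every nonzero $s\in S$ acts invertibly on $V$. Define
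$$A(s,s'):V\to V^2,\qquad v\mapsto(sv,s'v).$$
This map is injective when $(s,s')\ne0$.

Take nonzero vectors $u=(s_1,s_3)$ and $u'=(s_2,s_4)$ in $E$. After swapping coordinates if necessary, we may assume $s_1\ne0$. Put
$$X=\nu(s_1)s_4-s_3s_1^*s_2\in\Lambda.$$
The vectors $u,u'$ are right-proportional exactly when $X=0$. Taking a Schur complement gives
$$\dim A[\langle u,u'\rangle]=2d+\operatorname{rank}(X\text{ acting on }V).\tag{4}$$

Suppose $X\ne0$. Let $\Delta\in K[t]$ be the determinant of the $4\times4$ matrix obtained by applying (2) to the entries of $\left(\begin{smallmatrix}s_1&s_2\\s_3&s_4\end{smallmatrix}\right)$. That matrix is linear in $t$. Its coefficient of $t$ is the Kronecker product of a $2\times2$ matrix with a rank-one matrix, so $\deg\Delta\le2$.

The Schur complement formula gives $\nu(X)=\nu(s_1)\Delta$. Thus $\Delta$ is nonzero and lies in $\mathbb F_q[t]$. Both factors act invertibly on $V$, and therefore so does $X$.

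By (4), right-proportional nonzero vectors have the same image, and any other two nonzero vectors have images spanning $V^2$. This is (1) with $m=2d$. ∎

**Theorem 6.** For every $q$, the rank-two $q$-matroid $\mathcal M_q$ on $\mathbb F_q^6$ is not representable over any field. It is $m$-multilinear if and only if $m$ is even and $m\ge6$.

*Proof.* Sufficiency is Proposition 5. For the other claims, let $A$ be a representation of dimension $m$ over a field $F\supseteq\mathbb F_q$.

The subspaces $S\oplus0$ and $0\oplus S$ have rank $1$, and their sum has rank $2$. Identify their images with $V$ by means of $A(1,0)$ and $A(0,1)$. Then
$$A(s,s')=(\varphi(s),\varphi'(s')),$$
where $\varphi,\varphi':S\to\operatorname{End}_F(V)$ are injective $\mathbb F_q$-linear maps with $\varphi(1)=\varphi'(1)=I$. Since $(s,s)$ is right-proportional to $(1,1)$, we have $\varphi'=\varphi$.

For $T\in\{T_1,T_2\}$, the vector $(T,\alpha T-\beta)$ equals $(1,T)\,T$. Its image is therefore the graph of $\varphi(T)$, which gives $\alpha\varphi(T)-\beta I=\varphi(T)^2$. That is,
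$$f(\varphi(T_1))=f(\varphi(T_2))=0.\tag{5}$$

Suppose $m=1$. Then $\varphi(T_2)$ equals $\varphi(T_1)$ or $\alpha-\varphi(T_1)$. Both possibilities contradict the injectivity of $\varphi$, so $\mathcal M_q$ is not representable over $F$.

Now suppose $F=\mathbb F_q$. By (5), the map $\varphi(T_1)$ makes $V$ a $K$-vector space, so $m$ is even. It remains to show $m>4$.

Call $s's^{-1}\in\mathcal D$ the *slope* of $(s,s')$, and give $(0,1)$ the slope $\infty$. Nonzero vectors with different slopes have images that meet only in $0$. The slopes of the vectors $(c,\,x+zT_2)$, with $c\in K^\times$, $x\in K$ and $z\in\mathbb F_q$, are exactly the $q^4$ elements of $K+T_2K$.

The vector $(\alpha-T_2,\,\beta T_1)$ has slope $T_1T_2$, which is not in this set. Indeed, suppose $T_1T_2=x+T_2c$ with $x,c\in K$. Comparing coefficients of $\theta$ gives $c=\bar\omega$. The remaining terms then give $x=\delta(\omega+\delta t)$, which is not in $K$.

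There are thus at least $q^4+2$ slopes. A space of dimension $2m$ holds at most $q^m+1$ subspaces of dimension $m$ that pairwise meet in $0$. Hence $m>4$. ∎

**Corollary 7.** For every $q$, purely $m$-multilinear $q$-matroids exist for every even $m\ge6$ and for every $m\ge114$.

*Proof.* Combine Theorems 4 and 6. ∎

## IV. Multilinear Representations of Small Dimension

In this section we show that the phenomenon of Section III cannot occur for $m\le3$. The case $m=1$ is trivial, so assume $m\in\{2,3\}$.

Let $A$ be an $m$-multilinear representation of a $q$-matroid of rank $k\ge1$. Choose a basis $b_1,\dots,b_k,c_1,\dots,c_r$ of $E$ such that $B=\langle b_1,\dots,b_k\rangle$ has rank $k$. Use $A(b_1),\dots,A(b_k)$ to identify $A[E]$ with $V^k$. The maps $A(c_j)$ are then the columns of a $k\times r$ block matrix $H$ with entries in $\operatorname{End}(V)$. We say that $A$ has the *standard form* $[\,I\ \ H\,]$.

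For $x\in\mathbb F_q^k$ and $y\in\mathbb F_q^r$, write
$$H(x,y)=\sum_{i,j}x_iy_jH_{ij}.$$
An endomorphism is *scalar* if it belongs to $\mathbb F_qI$.

Let $X,Y,Z$ be matrices over $\mathbb F_q$ of compatible sizes, where $X$ has linearly independent rows. Then
$$m\ \text{ divides the rank of the block matrix }\ XHY+Z.\tag{6}$$
To see this, regard $X$ as a surjective map on $B$. For each column index $l$, choose $z_l\in B$ with $Xz_l$ equal to column $l$ of $Z$. Let $U$ be spanned by $\ker X$ and the vectors $z_l+\sum_jY_{jl}c_j$. The rank in (6) is $\dim A[U]-m\dim\ker X$.

Call a $2\times2$ block matrix *nondegenerate* if no nonzero $\mathbb F_q$-combination of its rows consists of scalars, and the same holds for its columns.

**Lemma 8.** Let $m\in\{2,3\}$. Suppose that $[\,I\ \ H'\,]$ is an $m$-multilinear representation and that $H'$ is a nondegenerate $2\times2$ block matrix. Then the entries of $H'$ lie in a common subfield of $\operatorname{End}(V)$ of order $q^m$ that contains the scalars.

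The proof is given in Appendix B.

By a *block* of $H$ we mean a matrix $(H(x_i,y_j))_{i,j\in\{0,1\}}$, denoted by $(x_0,x_1;y_0,y_1)$. If a block is nondegenerate, then $x_0,x_1$ are independent, so (6) shows that Lemma 8 applies to it. Since $m$ is prime, the field in the lemma is generated over $\mathbb F_q$ by any of its non-scalar elements.

**Theorem 9.** For every $q$ and every $m\le3$, each $m$-multilinear $q$-matroid is $\mathbb F_{q^m}$-representable.

*Proof.* Rank zero is trivial, so we use the notation above.

*Case 1: some block $(x_0,x_1;y_0,y_1)$ is nondegenerate.* Let $K$ be its field, and put $X_0=\langle x_0,x_1\rangle$ and $Y_0=\langle y_0,y_1\rangle$. We show that every $H(x,y)$ lies in $K$.

First suppose that $H(x,y)\notin K$ for some $x$ and some $y\in Y_0$. For nonzero $x'\in X_0$, consider the block $(x',x;y_0,y_1)$. No nonzero combination of its rows is scalar. It contains both a non-scalar element of $K$ and an element outside $K$, so by Lemma 8 it is degenerate. Hence there is a nonzero $y'\in Y_0$ for which $H(x',y')$ and $H(x,y')$ are both scalar.

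The vectors $y'\in Y_0$ with $H(x,y')$ scalar form a proper subspace of $Y_0$. So the same $y'$ works for every $x'\in X_0$, contrary to the nondegeneracy of the original block. Thus $H(x,y)\in K$ whenever $y\in Y_0$. Symmetrically, $H(x,y)\in K$ whenever $x\in X_0$.

Now suppose that $H(x,y)\notin K$ for some arbitrary $x,y$. Choose $x'\in X_0$ and $y'\in Y_0$ with $H(x',y')$ non-scalar. The block $(x',x;y',y)$ has three entries in $K$ and one outside $K$. A scalar combination of its rows cannot involve the row $x$, and then it cannot involve the row $x'$ either. The same holds for the columns. The block is therefore nondegenerate, which contradicts Lemma 8.

All entries of $[\,I\ \ H\,]$ thus lie in $K\cong\mathbb F_{q^m}$. Since $V$ is one-dimensional over $K$, this matrix is a representation of dimension $1$ over $K$.

*Case 2: every block is degenerate.* Let $\overline H$ denote $H$ modulo scalars. We claim that its rows span a space of dimension at most one over $\mathbb F_q$, or its columns do.

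Suppose not. Choose $x_0,y_0$ and a linear functional $\lambda$ with $\lambda\overline H(x_0,y_0)=1$. Define the hyperplanes
$$X'=\{x:\lambda\overline H(x,y_0)=0\},\qquad Y'=\{y:\lambda\overline H(x_0,y)=0\}.$$
For $x\in X'$ and $y\in Y'$, the block $(x_0,x;y_0,y)$ is degenerate only if
$$\overline H(x,y_0)=\overline H(x,y)=0\qquad\text{or}\qquad\overline H(x_0,y)=\overline H(x,y)=0.$$
So $\overline H$ vanishes on $X'\times Y'$. By our supposition, there are then $x\in X'$ with $\overline H(x,y_0)\ne0$ and $y\in Y'$ with $\overline H(x_0,y)\ne0$. These give a nondegenerate block, which proves the claim.

We may change the bases $(b_i)$ and $(c_j)$ and add vectors of $B$ to the $c_j$. By the claim, we can arrange in this way that $H$ vanishes outside its first row, or outside its first column.

Let $S'$ be the $\mathbb F_q$-span of $I$ and the entries of $H$. By (6), every nonzero element of $S'$ is invertible. Evaluation at a nonzero vector of $V$ is therefore injective on $S'$, so $\dim S'\le m$. Choose an injective $\mathbb F_q$-linear map $\varphi:S'\to\mathbb F_{q^m}$ with $\varphi(I)=1$. We check that applying $\varphi$ entrywise preserves all ranks.

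If $H$ is supported on the first row, write $A(u)=(s(u),\pi(u))$ with $s(u)\in S'$ and $\pi(u)\in\mathbb F_q^{k-1}$. The rank of $U$ is $\dim\pi(U)$ if $s$ vanishes on $U\cap\ker\pi$, and one more otherwise. This description holds both before and after applying $\varphi$.

If $H$ is supported on its first column $h$, write $A(u)=b(u)+\mu(u)h$ with $b(u)\in\mathbb F_q^k$ and $\mu(u)\in\mathbb F_q$. Put $B_0=b(U\cap\ker\mu)$. The rank of $U$ is $\dim B_0$ if $x^{\mathsf T}A(u)=0$ for all $u\in U$ and $x\in B_0^\perp$, and one more otherwise. Each $x^{\mathsf T}A(u)$ lies in $S'$, so $\varphi$ preserves this condition too.

In both situations we obtain a representation of dimension $1$ over $\mathbb F_{q^m}$. ∎

## V. Summary

We have shown that $\mathbb F_q$-linear rank-metric codes define $q$-matroids that are representable over no field. This holds for every $q$, for every even $m\ge6$, and for every $m\ge114$. The non-Pappus $q$-matroid is one example, and a code of dimension $12$ in $\mathbb F_q^{6\times6}$ already gives another. These results answer the first two open questions of [5].

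For $m\le3$, multilinear representations give no $q$-matroids beyond the $\mathbb F_{q^m}$-representable ones. The least $m$ that admits a purely $m$-multilinear $q$-matroid is therefore $4$, $5$ or $6$.

We have not decided the cases $m=4$ and $m=5$, or most odd $m$ from $7$ to $113$. The third question of [5], on almost uniform $q$-matroids, is not addressed here.

## Appendix

### A. Proof of Lemma 3

Let $a,b$ be $s\times s$ matrices such that $a$, $b$, $a-1$ and $b-1$ are invertible. Put $a'=(a-1)^{-1}$ and $b'=(b-1)^{-1}$. Define the following columns of three blocks:
$$\begin{aligned}
P_1&=(0,1,0),&P_2&=(1,1,0),&P_3&=(a,1,0),\\
Q_1&=(0,0,1),&Q_2&=(1,0,1),&Q_3&=(b,0,1),\\
R_1&=(1+a'+b',\,a',\,b'),&R_2&=(1,\,a^{-1},\,b^{-1}),&R_3&=(1,1,1).
\end{aligned}$$
The $P_i$ have third block zero, and the $Q_i$ have second block zero. Moreover,
$$\begin{aligned}
R_1&=P_2a'+Q_3b'=P_3a'+Q_2b',\\
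R_2&=P_1a^{-1}+Q_3b^{-1}=P_3a^{-1}+Q_1b^{-1},\\
R_3&=P_1+Q_2=P_2+Q_1.
\end{aligned}$$
Each of the eight triples in $\mathcal H$ therefore has rank at most $2s$. We next show that each of the other $76$ triples has a determinant that is not identically zero in the entries of $a$ and $b$.

*The triple $\{R_1,R_2,R_3\}$.* Subtract the second and third block rows from the first, and clear the first row using $R_3$. With $x=1-a^{-1}$ and $y=1-b^{-1}$, what remains is
$$\begin{pmatrix}x^{-1}&y\\y^{-1}&x\end{pmatrix}.$$
Its Schur complement is $y^{-1}(yx-xy)$. Also
$$xy-yx=a^{-1}b^{-1}(ab-ba)\,b^{-1}a^{-1}.$$
So the triple has full rank exactly when $ab-ba$ is invertible. Over the algebraic closure, this holds when $a$ is diagonal with distinct entries outside $\{0,1\}$ and $b$ is a generic multiple of a cyclic shift.

*The other $75$ triples.* It suffices to take $a$ and $b$ to be scalar matrices with independent indeterminates as their values. We may thus work with points of a projective plane.

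A triple with exactly two $P$'s, or exactly two $Q$'s, is independent. Indeed, its remaining point is off the line of the $P$'s, or of the $Q$'s, respectively.

Write $(a_1,a_2,a_3)=(0,1,a)$ and $(b_1,b_2,b_3)=(0,1,b)$. The point $(X,Y,Z)$ lies on the line $P_iQ_j$ exactly when $X-a_iY-b_jZ=0$. For $R_1,R_2,R_3$, the left side is respectively
$$1+\frac{1-a_i}{a-1}+\frac{1-b_j}{b-1},\qquad1-\frac{a_i}{a}-\frac{b_j}{b},\qquad1-a_i-b_j.$$
In every characteristic, the $l$-th expression vanishes exactly when $\{i,j,l\}=\{1,2,3\}$. This settles the triples $\{P_i,Q_j,R_l\}$ and shows that the $R_l$ are distinct.

Since $a$ and $b$ now commute, the three points $R_l$ lie on one line. If that line contained $P_i$, it would contain both points $Q_j$ with $j\ne i$, which is impossible. By symmetry it contains no $Q_j$. So every triple with exactly two $R$'s is independent.

*Choice of $a$ and $b$.* Multiply $R_1$ by $\det(a-1)\det(b-1)$ and $R_2$ by $\det a\det b$. All entries become polynomials of degree at most $2s$. Each of the $76$ determinants then has degree at most $6s^2\le54$.

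Their product with $\det a\,\det b\,\det(a-1)\det(b-1)$ is a nonzero polynomial of degree at most $76\cdot54+12=4116$. It has a non-root over every field with more than $4116$ elements. ∎

### B. Proof of Lemma 8

Let $A'=[\,I\ \ H'\,]$, defined on a four-dimensional space $E'$. Let $B'$ be the two-dimensional subspace corresponding to the columns of $I$. Nondegeneracy has two consequences.

(i) *Every nonzero vector of $E'$ has rank $1$.* Otherwise some nonzero combination of the columns of $H'$ would be scalar.

(ii) *No three-dimensional subspace $U$ has rank $1$.* Suppose that $U$ has rank $1$. It contains a nonzero $b\in B'$, and $A'[U]=\operatorname{im}A'(b)$. Choose a nonzero $x\in\mathbb F_q^2$ orthogonal to $b$. Then $x^{\mathsf T}A'(u)=0$ for all $u\in U$. Since $B'$ has rank $2$, we have $E'=U+B'$. Hence $x^{\mathsf T}A'(u)$ is scalar for all $u\in E'$, which contradicts nondegeneracy.

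The images of nonzero vectors are $m$-dimensional subspaces of $V^2$, any two of which coincide or meet in $0$. There are at most $q^m+1\le q^3+1$ of them. The space $E'$ has $q^3+q^2+q+1$ one-dimensional subspaces, so two independent vectors $v,v'$ have the same image.

Choose $w$ with a different image, and complete $v,v',w$ to a basis with a vector $e$. In the coordinates on $V^2$ given by $A'(v)$ and $A'(w)$,
$$A'(v)=\begin{pmatrix}I\\0\end{pmatrix},\quad A'(w)=\begin{pmatrix}0\\I\end{pmatrix},\quad A'(v')=\begin{pmatrix}T\\0\end{pmatrix},\quad A'(e)=\begin{pmatrix}P\\Q\end{pmatrix}.$$
By (i), $T$ has no eigenvalue in $\mathbb F_q$. Since $m\le3$, its characteristic polynomial is irreducible, so $K=\mathbb F_q[T]$ is a field of order $q^m$. By (ii), $Q$ is not scalar.

Put $\mathcal X=\langle I,T\rangle$ and $\mathcal Z=\mathcal X+\mathcal XQ$. For $x,x'\in\mathcal X$, the columns $(x',I)$ and $(P+x,Q)$ both occur as values of $A'$. Together they have rank $m+\operatorname{rank}(P+x-x'Q)$. Therefore
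$$\text{every element of }P+\mathcal Z\text{ is zero or invertible.}\tag{7}$$

We claim that $\mathcal Zz=V$ for some $z\in V$. If $m=2$, then $\mathcal Xz=V$ for every $z\ne0$.

Let $m=3$, and suppose that the claim fails. For every $z\ne0$ we then have $\mathcal Zz=\mathcal Xz$, so both $Qz$ and $TQz$ lie in $\mathcal Xz$. The vectors $T^{-1}z,z,Tz$ are independent, and hence
$$Qz\in\langle z,Tz\rangle\cap\langle T^{-1}z,z\rangle=\langle z\rangle.$$
This makes $Q$ scalar, a contradiction.

For $z$ as in the claim, some $D\in\mathcal Z$ satisfies $(P+D)z=0$. By (7), $P+D=0$, so $P\in\mathcal Z$. Statement (7) now says that every nonzero element of $\mathcal Z$ is invertible. In particular, $Q$ is invertible and $\dim\mathcal Z\le m\le3$.

The two-dimensional subspaces $\mathcal X$ and $\mathcal XQ$ of $\mathcal Z$ must therefore intersect nontrivially. Thus $x=x'Q$ for some nonzero $x,x'\in\mathcal X$, and $Q\in K$. It follows that $\mathcal Z\subseteq K$, and so $P\in K$.

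Every value of $A'$ therefore has its entries in $K$ in the new coordinates. Returning to the original coordinates amounts to left multiplication by the inverse of the matrix formed by the two basis columns of $B'$. That matrix has its entries in the field $K$, and so does its inverse. Hence the entries of $H'$ lie in $K$. ∎
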